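\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\KC}{K_{\mathbb C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fk}{\mathfrak k}

\begin{document}

\title{Multiplication operators as Toeplitz operators\\ on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a connected compact Lie group and $C_t$ its generalized Segal--Bargmann transform. For semisimple $K$, Hall showed that $C_t$ carries multiplication by $V$ to a Toeplitz operator with bounded symbol whenever $V=e^{t\Delta/4}\tilde V$ with $\tilde V$ bounded.

This paper determines exactly which $V$ have a bounded symbol. The condition is that the restrictions of $V$ to the maximal flat tori of $K$ be images of uniformly bounded functions under the \emph{flat} heat operator. The least bound of the symbol is comparable to the bound for these functions. On every noncommutative group, the condition is strictly weaker than Hall's.

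The proof rests on a description of all operators that have a bounded or polynomially bounded symbol. It also gives symbols of polynomial growth for differential operators on semisimple groups.
\end{abstract}

\section{Introduction}

Berezin--Toeplitz quantization assigns to a function $\phi$ on a K\"ahler manifold the compression $T_\phi$ of multiplication by $\phi$ to a Hilbert space of holomorphic sections \cite{Be}. This assignment is strongly smoothing, and it is usually difficult to decide whether a given operator is $T_\phi$ for some bounded $\phi$.

We study this question for the cotangent bundle of a connected compact Lie group $K$, identified with the complexification $\KC$. The Hilbert space is then the space $\mathcal HL^2(\KC,\nu_t)$ of holomorphic functions that are square integrable for a heat kernel measure. Hall's transform $C_t$ maps $L^2(K)$ unitarily onto this space \cite{H1}, so we may ask which operators on $L^2(K)$ become Toeplitz operators.

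The closest earlier work is Hall's paper \cite{H3}. It shows, for semisimple $K$, that the multiplication operator $M_V$ has a bounded symbol if
\begin{equation}\label{hall.hyp}
V=e^{t\Delta/4}\tilde V\quad\text{for some bounded function }\tilde V\text{ on }K,
\end{equation}
and it expresses the symbol through a subelliptic heat kernel. On the basis of the Euclidean case, Hall suggested that this hypothesis could not be avoided. He also treated differential operators with coefficients of the form (\ref{hall.hyp}), extending the left-invariant case considered in \cite{HL}. Among later works, Jotsaroop and Thangavelu \cite{JT} identify symbols that give Fourier multipliers, and Stottmeister and Thiemann \cite{ST} discuss upper and lower symbols for Hall's coherent states. I know of no earlier necessary and sufficient condition for multiplication operators on a noncommutative $K$.

In Section \ref{range.sec}, we characterize all operators that have a symbol of a prescribed polynomial growth. The main step computes, up to constants, the $L^1(\nu_t)$ norm of a polynomial function on $\KC$ from its highest-weight coefficients.

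In Section \ref{mult.sec}, we prove the main result, Theorem \ref{main.thm}. Let $T$ be a maximal torus of $K$, with Laplacian $\Delta_T$. Then $M_V$ has a bounded symbol if and only if
\[
V(xhy)=(e^{t\Delta_T/4}\tilde V_{x,y})(h),\qquad x,y\in K,\quad h\in T,
\]
for a uniformly bounded family of functions $\tilde V_{x,y}$ on $T$. Thus the backward heat operator is needed only along the flat tori $xTy$. In the representation with highest weight $\lambda$, the factor $e^{t(|\lambda|^2+2\langle\lambda,\rho\rangle)/4}$ coming from (\ref{hall.hyp}) is replaced by $e^{t|\lambda|^2/4}$. As a result, on every noncommutative $K$ there are functions $V$ with a bounded symbol for which $e^{-t\Delta/4}V$ is not even a distribution. Hall's theorem, applied to subgroups and at small times, is one of the ingredients of the proof. Our symbol comes from the Hahn--Banach theorem, and we do not assert that it is given by Hall's formula.

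In Section \ref{diff.sec}, we take $K$ semisimple and consider differential operators of order $n$ with coefficients in the larger class. These have symbols that grow at most like the $n$th power of the momentum.

\section{Toeplitz symbols and matrix entries}\label{prelim.sec}

Fix an Ad-invariant inner product on the Lie algebra $\fk$ of $K$, and let $\Delta\le0$ be the associated Laplacian. Fix $t>0$ and put
\[
\tau=t/4 .
\]
Haar measures on compact groups have mass one, and inner products are linear in the second variable. Positive constants $C,c$ depend only on $K$, its metric, $t$, and the exponent $n$ introduced below.

Let $T$ have Lie algebra $\ft$ and dimension $r$. We regard the weight lattice $\Gamma$ as a subset of $\ft$, with $h^\mu=e^{i\langle\mu,H\rangle}$ for $h=e^H$. The element $a_H=e^{-iH}$ of $\KC$ then acts on vectors of weight $\mu$ by $e^{\langle\mu,H\rangle}$. Let $R$ be the set of roots, $R^+$ a positive system with half-sum $\rho$, $W$ the Weyl group, and $\Gamma^+$ the set of dominant weights. Let $Q^+$ be the set of sums of simple roots, including $0$, and let $\hgt\eta$ be the number of terms in $\eta\in Q^+$. We write $\mu\le\mu'$ if $\mu'-\mu\in Q^+$. Put
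\[
\varpi(H)=\prod_{\alpha\in R^+}\langle\alpha,H\rangle,\qquad
\delta(H)=\prod_{\alpha\in R^+}\sinh\langle\alpha,H\rangle .
\]

For $\lambda\in\Gamma^+$, let $\pi_\lambda$ be the irreducible unitary representation on $\mathcal H_\lambda$, extended holomorphically to $\KC$. It has dimension $d_\lambda$ and a unit highest weight vector $v_\lambda$. We write $\mathcal H_\lambda[\mu]$ for a weight space, $\Pi_\mu$ for the projection onto it, and
\[
D_\lambda(g)=\langle v_\lambda,\pi_\lambda(g)v_\lambda\rangle .
\]
Let $\mathcal E_\lambda$ be the space of matrix entries of $\pi_\lambda$, and let $\mathcal E$ be the algebraic sum of these spaces. On $\mathcal E_\lambda$ we have $\Delta=-c_\lambda$, where $c_\lambda=|\lambda+\rho|^2-|\rho|^2$.

By Gangolli's formula \cite{Ga} (see also \cite{H2}), the $K$-invariant heat kernel measure is the probability measure on $\KC$ given by
\begin{equation}\label{nu}
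\int f\,d\nu_t=\mathrm{const}\int_{\ft}\int_K\int_K f(xa_Hy)\,\varpi(H)\delta(H)e^{-|H|^2/4\tau}\,dx\,dy\,dH .
\end{equation}
The map $C_t$ that sends $f\in\mathcal E_\lambda$ to $e^{-tc_\lambda/2}f$ extends to a unitary map of $L^2(K)$ onto $\mathcal HL^2(\KC,\nu_t)$ \cite[Thm.~2]{H1}. For $g=xe^{iY}$ with $x\in K$ and $Y\in\fk$, write $|g|=|Y|$. In particular, $|xa_Hy|=|H|$.

Suppose $\phi$ is measurable and bounded by a polynomial in $|g|$. For $f\in\mathcal E$, let $T_\phi f$ be the orthogonal projection of $\phi f$ onto the holomorphic subspace of $L^2(\nu_t)$. We call $\phi$ a \emph{symbol} of a linear map $A:\mathcal E\to L^2(K)$ if $T_\phi C_tf=C_tAf$ for all $f\in\mathcal E$. When $A$ and $\phi$ are bounded, this means $C_tAC_t^{-1}=T_\phi$. We will use the following form of \cite[Thm.~1]{H3}; the bound is the first step of the proof given there.

\begin{theorem}[Hall]\label{hall.thm}
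If $K$ is semisimple and $V=e^{t\Delta/4}\tilde V$ with $\tilde V$ bounded and measurable, then $M_V$ has a symbol $\phi$ with $\sup|\phi|\le\sup|\tilde V|$.
\end{theorem}

We now express the definition of a symbol in terms of matrix entries. Given $\lambda_1,\lambda_2\in\Gamma^+$, we always write
\[
\Lambda=\lambda_1+\lambda_2,\qquad \sigma=\lambda_2-\lambda_1 .
\]
Let $\Sigma(\Lambda)$ be the set of $\sigma$ that occur with a given $\Lambda$. The representations $\pi=\overline{\pi_{\lambda_1}}\otimes\pi_{\lambda_2}$ of the real Lie group $\KC$ are irreducible and pairwise inequivalent. The vector $v=\overline{v_{\lambda_1}}\otimes v_{\lambda_2}$ has $T$-weight $\sigma$. It is fixed by the upper unipotent subgroup, and $\pi(a_H)v=e^{\langle\Lambda,H\rangle}v$. The Iwasawa decomposition therefore shows that $v$ \emph{is cyclic under} $K$, a fact that goes back at least to \cite{PRV}.

Let $\mathcal P_{\Lambda,\sigma}=\overline{\mathcal E_{\lambda_1}}\otimes\mathcal E_{\lambda_2}$ be the space of matrix entries of $\pi$. We form the algebraic direct sums
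\[
\mathcal P_\Lambda=\bigoplus_{\sigma\in\Sigma(\Lambda)}\mathcal P_{\Lambda,\sigma},\qquad
\mathcal P=\bigoplus_{\Lambda\in\Gamma^+}\mathcal P_\Lambda ,
\]
which are spaces of functions on $\KC$. Define a linear functional $L_A$ on $\mathcal P$ by
\[
L_A(\overline{f_1}f_2)=e^{\tau|\sigma|^2}\langle f_1,Af_2\rangle_{L^2(K)},\qquad f_j\in\mathcal E_{\lambda_j}.
\]
We abbreviate $L_{M_V}$ to $L_V$. Finally, put
\[
N(\Lambda)=|\Lambda+2\rho|^2-|2\rho|^2,\qquad Z_\Lambda=\frac{\varpi(2\rho)}{\varpi(\Lambda+2\rho)} .
\]
Since $2c_{\lambda_1}+2c_{\lambda_2}=N(\Lambda)+|\sigma|^2$, the function $\phi$ is a symbol of $A$ exactly when
\begin{equation}\label{symbol}
\int\phi\,p\,d\nu_t=e^{\tau N(\Lambda)}L_A(p)\qquad\text{for all }\Lambda\in\Gamma^+,\ p\in\mathcal P_\Lambda .
\end{equation}

Every $p\in\mathcal P_\Lambda$ has a finite expansion
\[
p(xa_Hy)=\sum_{\mu\le\Lambda}e^{\langle\mu,H\rangle}p^\mu(x,y),\qquad x,y\in K.
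\]
We call $p^\sharp=p^\Lambda$ the \emph{highest-weight coefficient} of $p$, and we write $\|\cdot\|_1$ for the norm of $L^1(K\times K)$. If $p(g)=\tr(S\pi(g))$, then
\begin{equation}\label{sharp}
p^\sharp(x,y)=\tr\big(S\pi(x)|v\rangle\langle v|\pi(y)\big)=\langle v,\pi(y)S\pi(x)v\rangle .
\end{equation}

A \emph{Levi subsystem} is the intersection $F$ of $R$ with a linear subspace. Let $\ft_F$ be its span, let $\mu_F$ be the orthogonal projection of $\mu$ onto $\ft_F$, and put $F^+=F\cap R^+$. Let $K_F$ be the simply connected compact semisimple group with root system $F$ and the induced metric. It has a natural homomorphism to $K$, whose image commutes with $\ft_F^\perp$.

We will also use Bernstein's inequality. If $f(s)$ is a finite sum of exponentials $e^{i\omega s}$, $|\omega|\le\omega_0$, with coefficients in a normed space, then $\sup\|f'\|\le\omega_0\sup\|f\|$.

\section{The range of the quantization map}\label{range.sec}

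In this section we show that the existence of a symbol can be tested separately on each space $\mathcal P_\Lambda$, using only integrals over $K\times K$. Fix $n\ge0$.

\begin{theorem}\label{range.thm}
A linear map $A:\mathcal E\to L^2(K)$ has a symbol satisfying $|\phi(g)|\le M(1+|g|)^n$ for some $M$ if and only if there is an $M'$ such that
\begin{equation}\label{crit}
|L_A(p)|\le M'(1+|\Lambda|)^nZ_\Lambda^{-1}\|p^\sharp\|_1\qquad\text{for all }\Lambda\in\Gamma^+,\ p\in\mathcal P_\Lambda .
\end{equation}
The best constants satisfy $C^{-1}M'\le M\le CM'$.
\end{theorem}

We begin by estimating the lower coefficients of $p$. For $\eta\in Q^+$, let $|\Lambda|_\eta$ be the maximum of $\langle\Lambda,\alpha\rangle$ over the simple roots $\alpha$ that occur in $\eta$, with $|\Lambda|_0=0$. It is essential that the other simple roots do not enter the estimate.

\begin{lemma}\label{lower.lem}
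For $p\in\mathcal P_\Lambda$ and $\eta\in Q^+$,
\[
\|p^{\Lambda-\eta}\|_1\le(2+|\Lambda|_\eta)^{C\hgt\eta}\|p^\sharp\|_1 .
\]
\end{lemma}

\begin{proof}
Assume $\eta\ne0$, and let $F$ be the Levi subsystem spanned by the simple roots in $\eta$. Then $|\Lambda_F|\le C|\Lambda|_\eta$. Fix $\lambda_1+\lambda_2=\Lambda$. The projections of $\lambda_1$ and $\lambda_2$ to $\ft_F$ are dominant for $F$, so each has length at most $|\Lambda_F|$.

Let $\mathcal V_F$ be the $K_F$-module generated by $v$. By cyclicity, it is the tensor product of the modules generated by $\overline{v_{\lambda_1}}$ and $v_{\lambda_2}$. It contains the range of the projection
\[
\Pi=\sum_{\eta_1+\eta_2=\eta}\overline{\Pi_{\lambda_1-\eta_1}}\otimes\Pi_{\lambda_2-\eta_2}\qquad(\eta_1,\eta_2\in Q^+).
\]
Give $\mathcal V_F$ the $K_F$-invariant norm
\[
\|u\|_*=\inf\Big\{\sum_j|z_j|:\ u=\sum_jz_j\pi(k_j)v,\ k_j\in K_F\Big\}.
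\]
For $X$ in the Lie algebra $\fk_F$ of $K_F$, Bernstein's inequality for $s\mapsto\pi(e^{sX})$ gives the operator bound $\|\pi(X)\|_*\le2|\Lambda_F||X|$.

For $X\in\fk_F+i\fk_F$, write $\pi(X)\pi(k)v=\pi(k)\pi(\mathrm{Ad}_k^{-1}X)v$ and take the Iwasawa decomposition of $\mathrm{Ad}_k^{-1}X$. The nilpotent part kills $v$, and the part in $i\ft_F$ multiplies $v$ by a scalar of size at most $C|\Lambda_F||X|$. Hence $\|\pi(X)\|_*\le C|\Lambda_F||X|$. The same bound holds for $\overline{\pi_{\lambda_1}(X)}\otimes I$ and $I\otimes\pi_{\lambda_2}(X)$, because these operators are $\frac12(\pi(X)\pm i\pi(JX))$. Here $J$ is multiplication by $i$ in the Lie algebra.

Next we use the Casimir recursion that underlies Freudenthal's formula. With suitably normalized root vectors, every weight $\mu\ne\lambda$ of $\pi_\lambda$ satisfies
\[
\Pi_\mu=\frac{2}{|\lambda+\rho|^2-|\mu+\rho|^2}\sum_{\alpha\in R^+}\pi_\lambda(X_{-\alpha})\,\Pi_{\mu+\alpha}\,\pi_\lambda(X_{-\alpha})^* .
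\]
The denominator is at least $2\langle\rho,\lambda-\mu\rangle\ge c$. If $\lambda-\mu\in\ft_F$, only roots in $F$ contribute. There are at most $2^{\hgt\eta}$ pairs $(\eta_1,\eta_2)$, so induction on the height gives
\[
\Pi=\sum_j|u_j\rangle\langle u_j|,\qquad \sum_j\|u_j\|_*^2\le\big(C(1+|\Lambda_F|)\big)^{2\hgt\eta}.
\]
Consequently $\Pi=\int\pi(k)|v\rangle\langle v|\pi(k')\,dm(k,k')$ for a measure $m$ on $K_F\times K_F$ whose total variation is at most twice this bound. By (\ref{sharp}), every $p\in\mathcal P_{\Lambda,\sigma}$ satisfies
\begin{equation}\label{lower.int}
p^{\Lambda-\eta}(x,y)=\int p^\sharp(xk,k'y)\,dm(k,k').
\end{equation}

The construction of $m$ depends only on $\Lambda_F$ and $\sigma_F$. Split a general $p\in\mathcal P_\Lambda$ according to the value of $\sigma_F$. There are at most $C(1+|\Lambda_F|)^r$ pieces. The highest-weight coefficient of each piece is an average of $p^\sharp(xh,y)h^{-\sigma_F}$ over the maximal torus of $K_F$, so its norm is at most $\|p^\sharp\|_1$. Applying (\ref{lower.int}) to each piece proves the lemma.
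\end{proof}

\begin{proposition}\label{norm.prop}
Put $w(\Lambda)=(1+|\Lambda|)^nZ_\Lambda^{-1}e^{\tau N(\Lambda)}$. For $p=\sum p_\Lambda\in\mathcal P$,
\[
C^{-1}\sum_\Lambda w(\Lambda)\|p_\Lambda^\sharp\|_1\le\int|p(g)|(1+|g|)^n\,d\nu_t(g)\le C\sum_\Lambda w(\Lambda)\|p_\Lambda^\sharp\|_1 .
\]
\end{proposition}

\begin{proof}
Denote the integral by $I(p)$. Let
\[
u(H)=(1+|H|)^n\prod_{\alpha\in R^+}(1+|\langle\alpha,H\rangle|).
\]
Then $u(H+H')\le u(H)u(H')$, and $w(\Lambda)$ is comparable to $u(\Lambda+2\rho)e^{\tau|\Lambda+2\rho|^2}$.

Suppose $\mu\le\Lambda$ are dominant, and put $\theta=\Lambda-\mu$. Then
\begin{equation}\label{gap}
N(\Lambda)-N(\mu)=\langle\Lambda+\mu+4\rho,\theta\rangle\ge\max(|\theta|^2,|\Lambda|_\theta).
\end{equation}
Call this difference $d$. For $0\le\eta\le\theta$, the factor in Lemma \ref{lower.lem} is at most $\exp(C\sqrt d\log(2+d))$. Also $w(\mu)/w(\Lambda)\le Cu(\theta)e^{-\tau d}$. Thus
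\begin{equation}\label{decay}
w(\mu)\|p_\Lambda^{\Lambda-\eta}\|_1\le Ce^{-\tau(N(\Lambda)-N(\mu))/2}\,w(\Lambda)\|p_\Lambda^\sharp\|_1\qquad(0\le\eta\le\Lambda-\mu).
\end{equation}

For the upper bound, it is enough to consider one $p_\Lambda$ and to integrate over the dominant chamber in (\ref{nu}). The norm $\|p_\Lambda^\mu\|_1$ is $W$-invariant as a function of $\mu$. On the chamber, $\delta(H)\le e^{2\langle\rho,H\rangle}$, and the dominant element of each orbit $W\mu$ maximizes $\langle\mu,H\rangle$. Completing the square and using (\ref{gap}) and (\ref{decay}), we get
\[
I(p_\Lambda)\le C\sum_{\mu\in\Gamma^+}w(\mu)\|p_\Lambda^\mu\|_1
\le C\,w(\Lambda)\|p_\Lambda^\sharp\|_1\sum_{\theta\in Q^+}e^{-\tau|\theta|^2/2}.
\]

For the lower bound, we first claim that every finite sum $q(H)=\sum_{\mu\in\Gamma}q_\mu e^{\langle\mu,H\rangle}$ satisfies
\begin{equation}\label{sample}
\sum_\mu u(\mu)e^{\tau|\mu|^2}|q_\mu|\le C\int_\ft|q(H)|\,|\varpi(H)|(1+|H|)^ne^{-|H|^2/4\tau}\,dH .
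\end{equation}
We use the standard Wiener-lemma argument for sampling sums of translates of a Gaussian. At $H=2\tau(\mu'+z)$, with $\mu'\in\Gamma$, we have
\[
q(H)e^{-|H|^2/4\tau}=\sum_\mu q_\mu e^{\tau|\mu|^2}e^{-\tau|\mu'-\mu+z|^2}.
\]
This is a convolution on $\Gamma$ with multiplier $\sum_\mu e^{-\tau|\mu+z|^2}h^\mu$. The multiplier is smooth in $(z,h)$. At $z=0$ it is the heat kernel of $T$, which is strictly positive. For small $z$, its reciprocal therefore has uniformly rapidly decreasing Fourier coefficients. Hence the inverse convolution is uniformly bounded on the space $\ell^1(\Gamma)$ with weight $u$.

Now let $z$ range over a small closed ball that lies near $0$, has disjoint $\Gamma$-translates, and satisfies $0<\langle\alpha,z\rangle<|\alpha|^2/4$ for all $\alpha\in R^+$. Since $\langle\alpha,\mu'\rangle\in\frac12|\alpha|^2\mathbb Z$, we have $u(\mu')\le C|\varpi(H)|(1+|H|)^n$ at the sample points. Integrating over the ball proves (\ref{sample}).

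Apply (\ref{sample}) to
\[
q(H)=2^{|R^+|}\delta(H)\,p(xa_Hy)=\sum_{s\in W}\det(s)\,e^{2\langle s\rho,H\rangle}p(xa_Hy),
\]
and integrate over $x$ and $y$. For dominant $\mu$, let $r_\mu(x,y)$ be the coefficient of $e^{\langle\mu+2\rho,H\rangle}$, and put $b_\mu=w(\mu)\|r_\mu\|_1$. We obtain $\sum b_\mu\le CI(p)$. Since $2\rho-2s\rho\in Q^+$, we have
\[
r_\mu=p_\mu^\sharp+\sum_{\Lambda>\mu}\sum_{s\in W}\det(s)\,p_\Lambda^{\mu+2\rho-2s\rho},
\]
and (\ref{decay}) applies to every nonzero term of the double sum. So the numbers $a_\mu=w(\mu)\|p_\mu^\sharp\|_1$ satisfy
\[
a_\mu\le b_\mu+C\sum_{\Lambda>\mu}e^{-\tau(N(\Lambda)-N(\mu))/2}a_\Lambda .
\]
Only finitely many $a_\Lambda$ are nonzero, so we may iterate this inequality. An increasing chain from $\mu$ to $\mu+\theta$ has at most $\hgt\theta$ steps, and there are at most $(2r)^{\hgt\theta}$ such chains. The exponents telescope along each chain. By (\ref{gap}),
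\[
\sum_\mu a_\mu\le\Big(\sum_{\theta\in Q^+}C^{\hgt\theta}e^{-\tau|\theta|^2/2}\Big)\sum_\Lambda b_\Lambda\le CI(p).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{range.thm}]
If a symbol exists, (\ref{symbol}) and the upper bound of Proposition \ref{norm.prop} give (\ref{crit}). Conversely, (\ref{crit}) and the lower bound show that the functional
\[
p\longmapsto\sum_\Lambda e^{\tau N(\Lambda)}L_A(p_\Lambda)
\]
has norm at most $CM'$ on $\mathcal P\subset L^1((1+|g|)^nd\nu_t)$. By the Hahn--Banach theorem, it is integration against $\phi\,d\nu_t$ for some $\phi$ with $|\phi(g)|\le CM'(1+|g|)^n$. This is (\ref{symbol}).
\end{proof}

\section{Multiplication operators}\label{mult.sec}

The circle group already shows that bounded symbols need not be unique. There,
\[
\int_{\mathbb R}\sin(\pi y/t)\,e^{-2ky-y^2/t}\,dy=0\qquad\text{for all }k\in\mathbb Z,
\]
so $\phi(x+iy)=\sin(\pi y/t)$ gives $T_\phi=0$. This is Stieltjes' example for the lognormal moment problem. Thus a necessary condition on $V$ cannot be obtained by examining one particular symbol.

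Let $\mathcal X_t$ be the space of continuous functions $V$ on $K$ with the following property. For all $x,y\in K$, there is a $\tilde V_{x,y}\in L^\infty(T)$ such that
\[
V(xhy)=(e^{t\Delta_T/4}\tilde V_{x,y})(h),\qquad h\in T,
\]
and
\[
\|V\|_t:=\sup_{x,y\in K}\|\tilde V_{x,y}\|_{L^\infty(T)}<\infty .
\]
By duality,
\begin{equation}\label{dual}
\|V\|_t=\sup\Big|\sum_\sigma f_\sigma e^{\tau|\sigma|^2}\int_TV(xhy)h^\sigma\,dh\Big| ,
\end{equation}
where the supremum is over $x,y\in K$ and trigonometric polynomials $f=\sum f_\sigma h^\sigma$ with $\|f\|_{L^1(T)}\le1$. A continuous $V$ belongs to $\mathcal X_t$ exactly when this supremum is finite.

\begin{theorem}\label{main.thm}
Let $K$ be a connected compact Lie group and let $V\in L^2(K)$. Then $M_V$ has a bounded symbol if and only if $V$ agrees almost everywhere with an element of $\mathcal X_t$. In that case,
\[
C^{-1}\|V\|_t\le\inf\big\{\|\phi\|_\infty:\ C_tM_VC_t^{-1}=T_\phi\big\}\le C\|V\|_t .
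\]
\end{theorem}

\subsection{Factorization over the positive roots}

Choose generic strictly dominant $\xi_0,\xi_1\in\ft$. List the positive roots as $\beta_1,\dots,\beta_l$ in the order in which the ray $\xi_0-s\xi_1$, $s\ge0$, crosses their walls. For any Levi subsystem $F$, the induced order on $F^+$ is of the same kind, as one sees by projecting the ray to $\ft_F$.

Fix $\Lambda\in\Gamma^+$. For $\beta\in R^+$, put $b_\beta=\langle\Lambda+2\rho,\beta\rangle/|\beta|^2$, and let $\iota_\beta:SU(2)\to K$ be a root homomorphism. Let $\gamma_\beta$ be the image of the probability measure $\frac{b_\beta}{\pi}(1+|\zeta|^2)^{-b_\beta-1}d^2\zeta$ on $\mathbb C$ under
\[
\zeta\longmapsto\iota_\beta\left(\frac1{\sqrt{1+|\zeta|^2}}\begin{pmatrix}1&-\bar\zeta\\ \zeta&1\end{pmatrix}\right).
\]
This measure is invariant under conjugation by $T$. Put $\gamma_\Lambda=\gamma_{\beta_l}*\cdots*\gamma_{\beta_1}$.

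We need the classical factorization of the standard intertwining integral into rank-one integrals, due to Gindikin and Karpelevich \cite{GK} and Schiffmann \cite{Sch}. See \cite[Ch.~VII]{Kn}, and see \cite{Lu} for the corresponding coordinates on the flag manifold. Write $\kappa(g)$ and $a(g)$ for the Iwasawa components of $g\in\KC$, and let $\bar n$ range over the lower unipotent subgroup. The factorization states that the image of $a(\bar n)^{-\Lambda-4\rho}d\bar n$ under $\kappa$ is a constant, independent of $\Lambda$, times
\[
\Big(\prod_{\beta\in R^+}b_\beta^{-1}\Big)\gamma_\Lambda .
\]

Almost every $k\in K$ is uniquely of the form $\kappa(\bar n)h$ with $h\in T$, and we write $h=\vartheta(k)$. In these coordinates, $dk$ is proportional to $a(\bar n)^{-4\rho}d\bar n\,dh$, and $D_\lambda(k)=a(\bar n)^{-\lambda}h^\lambda$. Fixing the constant by taking $\Lambda=0$, we obtain
\begin{gather}
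\overline{D_{\lambda_1}(k)}D_{\lambda_2}(k)=|D_\Lambda(k)|\,\vartheta(k)^\sigma,\label{phase}\\
\int_Kf(k,\vartheta(k))\,|D_\Lambda(k)|\,dk=Z_\Lambda\int_T\int_Kf(kh,h)\,d\gamma_\Lambda(k)\,dh\label{factor}
\end{gather}
for all bounded Borel functions $f$ on $K\times T$.

\subsection{Necessity}

Suppose $M_V$ has a symbol bounded by $M$. Apply (\ref{crit}) with $n=0$ and $\lambda_1=0$. It shows that the Fourier coefficients of $V$ are bounded by a polynomial in $\lambda$ times $e^{-\tau|\lambda|^2}$. Hence we may take $V$ to be the restriction of a holomorphic function on $\KC$.

Fix $x_0,y_0\in K$ and a trigonometric polynomial $f=\sum f_\sigma h^\sigma$. Assume first that all its frequencies lie in one coset $\Lambda_0+2\Gamma$. For $\Lambda=\Lambda_0+4j\rho$ with $j$ large, they all belong to $\Sigma(\Lambda)$. Put
\[
p(g)=\sum_\sigma f_\sigma\big(\overline{D_{(\Lambda-\sigma)/2}}\,D_{(\Lambda+\sigma)/2}\big)(x_0^{-1}gy_0^{-1}).
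\]
By (\ref{sharp}) and (\ref{phase}), $p^\sharp$ is a translate of the function
\[
(x,y)\longmapsto|D_\Lambda(x)|\,|D_\Lambda(y)|\,f(\vartheta(x)\vartheta(y)).
\]
So (\ref{factor}) gives $\|p^\sharp\|_1=Z_\Lambda^2\|f\|_{L^1(T)}$. We evaluate $L_V(p)$ by (\ref{factor}) as well. After division by $Z_\Lambda$, the inequality (\ref{crit}) becomes
\[
\Big|\sum_\sigma f_\sigma e^{\tau|\sigma|^2}\int_T\int_KV(x_0khy_0)h^\sigma\,d\gamma_\Lambda(k)\,dh\Big|\le CM\|f\|_{L^1(T)} .
\]
As $j\to\infty$, every $b_\beta$ tends to infinity, so $\gamma_\Lambda$ tends weakly to the point mass at the identity. This bounds the expression in (\ref{dual}) for our $f$.

A general $f$ is the sum of $2^r$ polynomials of this kind. Each is obtained by averaging translates of $f$ against a character of $\{h\in T:h^2=e\}$, so each has $L^1$ norm at most that of $f$. We conclude that $\|V\|_t\le CM$.

\subsection{Sufficiency}

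We must recover $\int_KVp$ from $p^\sharp$. This requires inverting the operator defined by $\gamma_\Lambda$, uniformly in $\Lambda$.

In any finite-dimensional unitary representation of $K$, let $B_\beta$ be the integral of the representation against $\gamma_\beta$, and put $B=B_{\beta_l}\cdots B_{\beta_1}$. These operators preserve weight spaces.

Fix $\sigma\in\Sigma(\Lambda)$, and decompose $\pi=\overline{\pi_{\lambda_1}}\otimes\pi_{\lambda_2}$ orthogonally under $K$. Let $e_1,e_2,\ldots\in\mathcal H_\lambda[\sigma]$ be the components of $v$ in the copies of $\mathcal H_\lambda$. They are linearly independent because $v$ is cyclic. By a unitary change of basis in the multiplicity space, we make them orthogonal. On $\mathcal H_\lambda$, formulas (\ref{phase}) and (\ref{factor}) and the Schur orthogonality relations give
\begin{equation}\label{gram}
Z_\Lambda B\Pi_\sigma=\int_K\overline{\langle v,\pi(k)v\rangle}\,\pi_\lambda(k)\,dk=\frac1{d_\lambda}\sum_i|e_i\rangle\langle e_i| .
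\end{equation}
Thus $B$ is positive semidefinite on $\mathcal H_\lambda[\sigma]$. Its nonzero eigenvalues are $z_i=|e_i|^2/(Z_\Lambda d_\lambda)$, with eigenvectors $e_i$.

For a positive semidefinite operator $S$, let $S^\dagger$ be the operator that inverts $S$ on its range and vanishes on its kernel. Hall's theorem gives a first, rough estimate for $B^\dagger$.

\begin{lemma}\label{rough.lem}
Suppose $K$ is semisimple. For each $\varepsilon>0$, there is a constant $C_\varepsilon$ such that, for all $\Lambda,\lambda\in\Gamma^+$ and $\sigma\in\Sigma(\Lambda)$,
\[
\big\|B^\dagger|_{\mathcal H_\lambda[\sigma]}\big\|\le C_\varepsilon d_\lambda^2\,e^{\varepsilon(c_\lambda-|\sigma|^2)} .
\]
\end{lemma}

\begin{proof}
Let $p(g)=\tr(S\pi(g))$, where $S$ projects onto the $i$th copy of $\mathcal H_\lambda$. The restriction of $p$ to $K$ is the character $\chi_\lambda$. By (\ref{sharp}), $p^\sharp(x,y)=\langle e_i,\pi_\lambda(yx)e_i\rangle$, so $\|p^\sharp\|_1\le Z_\Lambda d_\lambda z_i$.

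Take $4\varepsilon$ in place of $t$. By Theorem \ref{hall.thm}, multiplication by $\overline{\chi_\lambda}$ has a symbol bounded by $d_\lambda e^{\varepsilon c_\lambda}$. Since $\int_K\overline{\chi_\lambda}\,p=1$, Theorem \ref{range.thm} gives $e^{\varepsilon|\sigma|^2}\le C_\varepsilon d_\lambda^2e^{\varepsilon c_\lambda}z_i$.
\end{proof}

The next lemma is the central step. Let $\mathcal D=\sum_\mu e^{\tau|\mu|^2}\Pi_\mu$ be the action of $e^{-\tau\Delta_T}$ in a representation of $K$.

\begin{lemma}\label{key.lem}
For every $\Lambda\in\Gamma^+$, there is a complex measure $m$ on $K\times K$, of total variation at most $C$, with the following property. For all $\lambda\in\Gamma^+$ and $\sigma\in\Sigma(\Lambda)$, the operator
\[
U_\lambda=\int\pi_\lambda(k_1)\,\mathcal D\,\pi_\lambda(k_2)\,dm(k_1,k_2)
\]
agrees with $e^{\tau|\sigma|^2}B^\dagger$ on $\mathcal H_\lambda[\sigma]$.
\end{lemma}

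\begin{proof}
We separate a scalar factor from $B^\dagger$ and expand what remains over Levi subsystems.

\emph{Step 1: the scalar factor.} Put
\[
n_\beta(\sigma)=1+\frac{|\langle\sigma,\beta\rangle|}{\langle\Lambda+2\rho,\beta\rangle}.
\]
Suppose a vector of weight $\sigma$ is a highest or lowest weight vector for $\iota_\beta(SU(2))$. It then has spin $j=|\langle\sigma,\beta\rangle|/|\beta|^2$, and $B_\beta$ multiplies it by
\begin{equation}\label{extremal}
\frac{b_\beta}\pi\int_{\mathbb C}(1+|\zeta|^2)^{-b_\beta-1-j}\,d^2\zeta=\frac{b_\beta}{b_\beta+j}=\frac1{n_\beta(\sigma)} .
\end{equation}

Choose $\psi\in L^1(\mathbb R)$ with $\int e^{ius}\psi(s)\,ds=1+|u|$ for $|u|\le1$. This is possible because a compactly supported Lipschitz function has an integrable Fourier transform. Push $\psi(s)\,ds$ forward to $T$ by $s\mapsto\exp(s\beta/\langle\Lambda+2\rho,\beta\rangle)$, and convolve the resulting measures over $\beta\in R^+$. We obtain a measure $m_0$ on $T$ of total variation at most $C$. For $\sigma\in\Sigma(\Lambda)$, we have $|\langle\sigma,\beta\rangle|\le\langle\Lambda,\beta\rangle$, so
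\begin{equation}\label{m0}
\int_Th^\sigma\,dm_0(h)=\prod_{\beta\in R^+}n_\beta(\sigma).
\end{equation}

\emph{Step 2: the expansion.} Let $F$ be a Levi subsystem. Call a weight $s$ \emph{admissible for $F$} if
\[
\langle\Lambda+2\rho\pm s,\beta\rangle/|\beta|^2\in\{1,2,3,\dots\}\qquad\text{for all }\beta\in F^+\text{ and both signs}.
\]
This condition depends only on $s_F$, and it passes to Levi subsystems of $F$. Every element of $\Sigma(\Lambda)$ is admissible for $R$.

Let $\rho^F$ be the half-sum of $F^+$. If $s$ is admissible, then $\frac12(\Lambda+2\rho\mp s)_F-\rho^F$ are dominant weights of $K_F$. Taking them as $\lambda_1$ and $\lambda_2$ for $K_F$ gives the difference $s_F$ and leaves the numbers $b_\beta$, $\beta\in F^+$, unchanged. Therefore (\ref{gram}) and Lemma \ref{rough.lem}, for the group $K_F$, apply to the ordered product of the $B_\beta$ with $\beta\in F^+$.

In any finite-dimensional unitary representation of $K_F$, define operators on each admissible weight space by
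\begin{equation}\label{recursion}
G_F=\Big(\prod_{\beta\in F^+}n_\beta(s)B_\beta\Big)^\dagger,\qquad E_F=G_F-\sum_{F'\subsetneq F}E_{F'} .
\end{equation}
The product is taken in the same order as in $B$. The sum is over Levi subsystems, and $G_\emptyset=E_\emptyset=I$. On the other weight spaces, set $E_F=0$. These operators commute with all $K_F$-intertwining maps. In particular, they preserve the $T$-weight spaces of a representation of $K$. On $\mathcal H_\lambda[\sigma]$, for $\sigma\in\Sigma(\Lambda)$, we have
\begin{equation}\label{expansion}
B^\dagger=\Big(\prod_{\beta\in R^+}n_\beta(\sigma)\Big)\sum_FE_F .
\end{equation}

\emph{Step 3: the estimate for $E_F$.} Let $F\ne\emptyset$, and consider the irreducible representation of $K_F$ with highest weight $\kappa$. Let $\mathcal D_F$ be the analog of $\mathcal D$ for $K_F$. We claim that, uniformly in $\Lambda$,
\begin{equation}\label{EF}
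\|E_F\mathcal D_F\|\le Cd_\kappa^2\,e^{\tau|\kappa|^2-c|\kappa|}.
\end{equation}

Fix an admissible weight $s$ of this representation, and put $d=|\kappa|^2-|s|^2$. Let $\Phi$ be the set of $\beta\in F$ for which $\langle s,\beta\rangle\ge0$ and $s+\beta$ is a weight. Let $F_0$ be the Levi subsystem spanned by $\Phi$. If $\beta\in F^+\setminus F_0$, then (\ref{extremal}) applies to the whole $s$-weight space, so $n_\beta(s)B_\beta=I$ there. Hence $G_{F'}=G_{F'\cap F_0}$ on this space for every $F'\subset F$.

It follows by induction on $F'$ that $E_{F'}$ vanishes on this space unless $F'\subset F_0$. Indeed, if $F'\not\subset F_0$, then (\ref{recursion}) and the induction hypothesis give
\[
E_{F'}=G_{F'\cap F_0}-\sum_{F''\subset F'\cap F_0}E_{F''}=0 .
\]

To prove (\ref{EF}), we may therefore assume that $\Phi$ spans $\ft_F$. For $\beta\in\Phi$, we have $|s+\beta|\le|\kappa|$, so $d\ge2\langle s,\beta\rangle+|\beta|^2$. Thus $d\ge c(1+|s|)$, and
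\begin{equation}\label{dbig}
|\kappa|\le|s|+\sqrt d\le Cd .
\end{equation}

For $F'\subset F$, decompose the representation under $K_{F'}$ and the torus with Lie algebra $\ft_F\cap\ft_{F'}^\perp$. Consider a component that has weight $s$, and let $\kappa'$ be its highest weight for $K_{F'}$. Then $\kappa'+s-s_{F'}$ is a weight of the original representation. It follows that $|\kappa'|^2-|s_{F'}|^2\le d$ and $|\kappa'|\le|\kappa|$. By (\ref{dbig}), the Casimir eigenvalue for $K_{F'}$ satisfies $c_{\kappa'}-|s_{F'}|^2\le Cd$.

Apply Lemma \ref{rough.lem} to $K_{F'}$, with $\varepsilon$ so small that $\varepsilon C\le\tau/2$. Since $n_\beta\ge1$, it gives $\|G_{F'}\|\le Cd_\kappa^2e^{\tau d/2}$ on the $s$-weight space. By (\ref{recursion}), $E_F$ obeys a bound of the same form. So $E_F\mathcal D_F$ has norm at most $Cd_\kappa^2e^{\tau|\kappa|^2-\tau d/2}$ on this space, and (\ref{EF}) follows from (\ref{dbig}).

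\emph{Step 4: the measure.} For $F\ne\emptyset$, let $m_F$ be the measure on $K_F\times K_F$ with density
\[
\sum_\kappa d_\kappa^2\,e^{-\tau|\kappa|^2}\big\langle v_\kappa,\pi_\kappa(k_1^{-1})E_F\mathcal D_F\,\pi_\kappa(k_2^{-1})v_\kappa\big\rangle .
\]
By (\ref{EF}), the series converges uniformly and is bounded independently of $\Lambda$. Since $\langle v_\kappa,\mathcal D_Fv_\kappa\rangle=e^{\tau|\kappa|^2}$, the Schur orthogonality relations give
\[
\int\pi_\kappa(k_1)\mathcal D_F\pi_\kappa(k_2)\,dm_F=E_F\mathcal D_F\qquad\text{for every }\kappa .
\]
In a representation of $K$, the operator $\mathcal D$ is the product of $\mathcal D_F$ and a function of $\ft_F^\perp$, and the second factor commutes with $K_F$. Hence
\[
\int\pi_\lambda(k_1)\mathcal D\pi_\lambda(k_2)\,dm_F=E_F\mathcal D .
\]
This also holds for $F=\emptyset$, with $m_\emptyset$ the point mass at the identity. Push the measures $m_F$ forward to $K\times K$, add them, and convolve on the left with $m_0$ in the first variable. By (\ref{m0}) and (\ref{expansion}), the resulting measure has the required property.
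\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main.thm}]
Let $V\in\mathcal X_t$. By Theorem \ref{range.thm}, it suffices to show that
\begin{equation}\label{goal}
|L_V(p)|\le C\|V\|_t\,Z_\Lambda^{-1}\|p^\sharp\|_1,\qquad p\in\mathcal P_\Lambda .
\end{equation}
Convolve $V$ with an approximate identity consisting of nonnegative elements of $\mathcal E$. By (\ref{dual}), this does not increase $\|V\|_t$, and the convolutions tend uniformly to $V$. So we may assume that $V$ is a finite sum
\[
V(x)=\sum_\lambda\tr(S_\lambda\pi_\lambda(x^{-1})).
\]
Then $\tilde V_{x,y}$ is continuous, and
\[
\tilde V_{x,y}(e)=\sum_\lambda\tr\big(S_\lambda\pi_\lambda(y^{-1})\mathcal D\pi_\lambda(x^{-1})\big).
\]
With $m$ as in Lemma \ref{key.lem}, put
\[
\omega(x,y)=\int\tilde V_{xk_2^{-1},\,k_1^{-1}y}(e)\,dm(k_1,k_2)
=\sum_\lambda\tr\big(S_\lambda\pi_\lambda(y^{-1})U_\lambda\pi_\lambda(x^{-1})\big).
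\]
The first expression shows that $|\omega|\le C\|V\|_t$.

We claim that, for each $\sigma\in\Sigma(\Lambda)$ and the corresponding $\pi$ and $v$,
\begin{equation}\label{reproduce}
\int_K\int_K\omega(x,y)\,\pi(x)|v\rangle\langle v|\pi(y)\,dx\,dy=Z_\Lambda e^{\tau|\sigma|^2}\int_KV(x)\pi(x)\,dx .
\end{equation}
By Schur orthogonality, both sides preserve the $K$-isotypic subspaces. For the copies of $\mathcal H_\lambda$, the $(i,j)$ block of the left side is $d_\lambda^{-2}\langle e_j,U_\lambda e_i\rangle S_\lambda$. Lemma \ref{key.lem} and (\ref{gram}) give
\[
\langle e_j,U_\lambda e_i\rangle=e^{\tau|\sigma|^2}z_i^{-1}|e_i|^2\delta_{ij}=Z_\Lambda d_\lambda e^{\tau|\sigma|^2}\delta_{ij}.
\]
The $(i,j)$ block of $\int V\pi$ is $d_\lambda^{-1}S_\lambda\delta_{ij}$, so (\ref{reproduce}) holds.

Now multiply (\ref{reproduce}) by an arbitrary operator, take the trace, and sum over $\sigma$. By (\ref{sharp}), we get
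\[
L_V(p)=Z_\Lambda^{-1}\int_K\int_K\omega(x,y)\,p^\sharp(x,y)\,dx\,dy,\qquad p\in\mathcal P_\Lambda .
\]
This proves (\ref{goal}).
\end{proof}

\subsection{Comparison with the backward heat equation on $K$}

One can see directly that (\ref{hall.hyp}) implies $V\in\mathcal X_t$. Regard $\Delta_T$ as a left-invariant operator on $K$. Then $\Delta-\Delta_T$ is a sum of squares of left-invariant vector fields, so $e^{-\tau\Delta_T}e^{\tau\Delta}$ is a contraction on $L^\infty(K)$. Applying this to right translates of $\tilde V$ gives $\|V\|_t\le\|\tilde V\|_\infty$. For a torus, the two conditions coincide. For all other groups they differ, as the last part of the following result shows.

\begin{corollary}
\begin{enumerate}
\item If $M_V$ has a bounded symbol, then $V$ extends holomorphically to $\KC$, and $|V(g)|\le\|V\|_t\,e^{|g|^2/t}$.
\item If $V$ is holomorphic on $\KC$ and $V(g)=O\big((1+|g|)^{-r-\varepsilon}e^{|g|^2/t}\big)$ for some $\varepsilon>0$, then $M_V$ has a bounded symbol.
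\item If $K$ is noncommutative, there is a $V$ such that $M_V$ has a bounded symbol but $V$ is not $e^{t\Delta/4}\tilde V$ for any distribution $\tilde V$ on $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
The holomorphic extension in Part 1 was obtained in the proof of necessity. The function $H\mapsto V(xe^Hy)$ is the convolution of $(\pi t)^{-r/2}e^{-|H|^2/t}$ with a function bounded by $\|V\|_t$. Analytic continuation in $H$ gives the stated bound.

For Part 2, set
\[
\tilde V_{x,y}(h)=(\pi t)^{-r/2}\int_\ft V(xhe^{iH}y)\,e^{-|H|^2/t}\,dH .
\]
These functions are uniformly bounded. Computing Fourier coefficients in $h$ shows that $(e^{\tau\Delta_T}\tilde V_{x,y})(h)=V(xhy)$.

For Part 3, note that $\|D_\lambda\|_t\le e^{\tau|\lambda|^2}$, because this is the norm of $\mathcal D$ on $\mathcal H_\lambda$. Hence
\[
V=\sum_{j\ge1}j^{-2}e^{-\tau|2j\rho|^2}D_{2j\rho}
\]
belongs to $\mathcal X_t$. A preimage of $V$ under $e^{\tau\Delta}$ would have the components $j^{-2}e^{tj|\rho|^2}D_{2j\rho}$. Since $\rho\ne0$ and $\|D_\lambda\|_{L^2}=d_\lambda^{-1/2}$, their norms grow exponentially in $j$. This is impossible for a distribution.
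\end{proof}

\section{Differential operators}\label{diff.sec}

In this section $K$ is semisimple. Theorem 2 of \cite{H3} gives a symbol for $M_VA$ when $A$ is a left-invariant differential operator and $V$ satisfies (\ref{hall.hyp}). The proof there bounds the symbol by $C_\varepsilon e^{\varepsilon|g|^2}$ for every $\varepsilon>0$. We now weaken the hypothesis and obtain a polynomial bound. As in \cite{H3}, the operators are compared on $\mathcal E$. The condition on the coefficients below is sufficient; we do not claim that it is necessary.

\begin{theorem}
Let $K$ be semisimple, and let $A=\sum_jM_{V_j}A_j$ be a finite sum, where $V_j\in\mathcal X_t$ and each $A_j$ is a left-invariant differential operator of order at most $n$. Then $A$ has a symbol $\phi$ with
\[
\phi(xe^{iY})=O\big((1+|Y|)^n\big).
\]
\end{theorem}

\begin{proof}
An element $X$ of the real Lie algebra of $\KC$, viewed as a left-invariant vector field, preserves each $\mathcal P_{\Lambda,\sigma}$. We claim that
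\begin{equation}\label{deriv}
\|(Xp)^\sharp\|_1\le C|X|\,|\Lambda|\,\|p^\sharp\|_1,\qquad p\in\mathcal P_\Lambda .
\end{equation}
For $p(g)=\tr(S\pi(g))$, formula (\ref{sharp}) gives
\[
(Xp)^\sharp(x,y)=\langle v,\pi(\mathrm{Ad}_yX)\pi(y)S\pi(x)v\rangle .
\]
Split $\mathrm{Ad}_yX$ into parts in $\fk$, in $i\ft$, and in the lower nilpotent subalgebra. The last part contributes zero. The second multiplies $p^\sharp$ by a scalar that is independent of $\sigma$ and has size at most $C|X||\Lambda|$. The first contributes a derivative of $p^\sharp$ in $y$. Summing over $\sigma$, we obtain for all $p\in\mathcal P_\Lambda$ the pointwise bound
\[
|(Xp)^\sharp(x,y)|\le C|X|\Big(|\Lambda|\,|p^\sharp(x,y)|+\sum_k\Big|\frac d{ds}\Big|_{s=0}p^\sharp(x,e^{sX_k}y)\Big|\Big),
\]
where $\{X_k\}$ is an orthonormal basis of $\fk$. Because $K$ is semisimple, the frequencies in $s$ are at most $|\lambda_1|+|\lambda_2|\le2|\Lambda|$. Bernstein's inequality in $L^1(K\times K)$ now proves (\ref{deriv}).

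For $X\in\fk$, put $X_{\mathbb C}=\frac12(X-iJX)$, so that $X_{\mathbb C}(\overline{f_1}f_2)=\overline{f_1}\,Xf_2$. For $Y_1,\dots,Y_k\in\fk$, it follows that
\[
L_{M_VY_1\cdots Y_k}(p)=L_V\big((Y_1)_{\mathbb C}\cdots(Y_k)_{\mathbb C}\,p\big).
\]
By (\ref{goal}) and (\ref{deriv}), this functional satisfies (\ref{crit}) whenever $V\in\mathcal X_t$ and $k\le n$. The result follows from Theorem \ref{range.thm}.
\end{proof}

\begin{thebibliography}{PRV}

\bibitem[Be]{Be} F. A. Berezin, Quantization, \emph{Math. USSR Izv.} \textbf{8} (1974), 1109--1165.

\bibitem[Ga]{Ga} R. Gangolli, Asymptotic behavior of spectra of compact quotients of certain symmetric spaces, \emph{Acta Math.} \textbf{121} (1968), 151--192.

\bibitem[GK]{GK} S. G. Gindikin and F. I. Karpelevich, Plancherel measure for symmetric Riemannian spaces of non-positive curvature, \emph{Dokl. Akad. Nauk SSSR} \textbf{145} (1962), 252--255.

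\bibitem[H1]{H1} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups, \emph{J. Funct. Anal.} \textbf{122} (1994), 103--151.

\bibitem[H2]{H2} B. C. Hall, Phase space bounds for quantum mechanics on a compact Lie group, \emph{Comm. Math. Phys.} \textbf{184} (1997), 233--250.

\bibitem[H3]{H3} B. C. Hall, Berezin--Toeplitz quantization on Lie groups, \emph{J. Funct. Anal.} \textbf{255} (2008), 2488--2506; arXiv:0806.3063.

\bibitem[HL]{HL} B. C. Hall and W. Lewkeeratiyutkul, Holomorphic Sobolev spaces and the generalized Segal--Bargmann transform, \emph{J. Funct. Anal.} \textbf{217} (2004), 192--220.

\bibitem[JT]{JT} Jotsaroop K. and S. Thangavelu, Toeplitz operators with special symbols on Segal--Bargmann spaces, arXiv:0907.2844.

\bibitem[Kn]{Kn} A. W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

\bibitem[Lu]{Lu} J.-H. Lu, Coordinates on Schubert cells, Kostant's harmonic forms, and the Bruhat--Poisson structure on $G/B$, \emph{Transform. Groups} \textbf{4} (1999), 355--374; arXiv:dg-ga/9610009.

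\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, and V. S. Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} \textbf{85} (1967), 383--429.

\bibitem[Sch]{Sch} G. Schiffmann, Int\'egrales d'entrelacement et fonctions de Whittaker, \emph{Bull. Soc. Math. France} \textbf{99} (1971), 3--72.

\bibitem[ST]{ST} A. Stottmeister and T. Thiemann, Coherent states, quantum gravity and the Born--Oppenheimer approximation, II: Compact Lie groups, arXiv:1504.02170.

\end{thebibliography}

\end{document}
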